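\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Projections in convergence-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convergence-free spaces were introduced by K\"othe and Toeplitz in 1934. The
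main examples, the spaces of countable degree, arise from the scalar field by
transfinitely iterating countable direct sums and products. We settle K\"othe's
problem on the complemented subspaces of convergence-free spaces. In countable
degree, every projection is similar to a coordinate projection. The proof uses
the vanishing of all negative $K$-groups of the scalar field. For general
convergence-free spaces the answer is negative: we construct a complemented
subspace which has no basis, and not even a finite-dimensional decomposition.
\end{abstract}
\maketitle

In 1934 G. K\"othe and O. Toeplitz \cite{KT} singled out the sequence spaces in
which membership depends only on the positions of the non-zero terms. Let $\F$
be the real or the complex field. For a family $\cI$ of subsets of a countable
set $D$, write $\cI^{\perp}$ for the family of all subsets of $D$ having finite
intersection with each member of $\cI$.

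\begin{definition}
\label{def_ConvFree}A \emph{(perfect) convergence-free space} consists of

\begin{itemize}
\item a countable set $D$ and a family $\cI$ of subsets of $D$ with
$\cI=\cI^{\perp\perp}$;

\item the vector space $\lambda(\cI):=\{f\in\F^{D}\mid\supp f\in\cI\}$;

\item the topology of the seminorms $\|f\|_{y}:=\sum_{x\in D}|f(x)y(x)|$, where
$y\in\lambda(\cI^{\perp})$.
\end{itemize}
\end{definition}

These are complete nuclear spaces, and the unit vectors form a basis. The
simplest infinite-dimensional ones are the space $\varphi$ of finite sequences
and the space $\omega$ of all sequences. In 1935 K\"othe \cite{K35} classified
the spaces of \emph{countable degree}, i.e. the members of the smallest class
which contains $\F$ and is closed under countable direct sums and countable
products. Put $S_{0}:=P_{0}:=\F$ and, for a countable ordinal $\alpha\geq1$,
\[
S_{\alpha}:=\bigoplus_{\N}\bigoplus_{\beta<\alpha}P_{\beta}\text{,}\qquad
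P_{\alpha}:=\prod_{\N}\prod_{\beta<\alpha}S_{\beta}\text{.}
\]
Thus $S_{1}=\varphi$ and $P_{1}=\omega$, while $S_{2}$ and $P_{2}$ are the
spaces traditionally called $\varphi\omega$ and $\omega\varphi$. K\"othe's
normal forms are $S_{\alpha}$, $P_{\alpha}$ and $S_{\alpha}\oplus P_{\alpha}$.

Every subset of $D$ defines a coordinate projection of $\lambda(\cI)$, whose
range is called a \emph{sectional subspace}. By K\"othe's problem we mean the
question whether these account for all complemented subspaces: \emph{is every
complemented subspace of a convergence-free space, or at least of a space of
countable degree, isomorphic to a space of the same kind?} The subject goes back
to K\"othe and E. Hagemann \cite{K37}, \cite{Hagemann}, and K\"othe returned to
it in his posthumous paper \cite{K90}. As far as we know, the answer was
available only for the first few spaces of the hierarchy, such as $\varphi$,
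$\omega$, $\varphi\oplus\omega$, $\varphi\omega$ and
$\omega\varphi$.\footnote{We have not been able to check this account of their
scope against the texts of \cite{K37}, \cite{Hagemann} and \cite{K90}. None of
their results is used below.} We answer both forms of the question.\medskip

\begin{theorem}
\label{intro_Countable}Let $X$ be a space of countable degree.

\begin{enumerate}
\item Every infinite-dimensional complemented subspace of $X$ is isomorphic to
exactly one of the spaces $S_{\alpha}$, $P_{\alpha}$,
$S_{\alpha}\oplus P_{\alpha}$ with $1\leq\alpha<\omega_{1}$.

\item For every continuous projection $e$ of $X$ there is an automorphism $U$ of
$X$ such that $UeU^{-1}$ is a coordinate projection.
\end{enumerate}
\end{theorem}

This is proved as Theorem \ref{thm_Countable}. The hypothesis on the degree
cannot be removed, even if one only asks for a basis of some kind:

\begin{theorem}
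\label{intro_General}There is a convergence-free space $\lambda$ with a
complemented subspace $E$ such that no sequence of continuous finite rank
projections of $E$ converges pointwise to the identity. In particular, $E$ has
neither a Schauder basis nor a finite-dimensional Schauder decomposition, and is
not isomorphic to any convergence-free space.
\end{theorem}

See Theorem \ref{thm_General}. The projection is an explicit matrix, indexed by
the dyadic rationals, which is idempotent although it is strictly triangular.
The family $\cI$ is found by a transfinite recursion in ZFC.

Theorem \ref{intro_Countable} rests on two results about operators. We say that
an operator $T$ \emph{fixes} a space $Z$ if $BTA=\id_{Z}$ for suitable operators
$A$ and $B$.

\begin{theorem}
Let $T$ be an operator between spaces of countable degree, and let
$1\leq\gamma<\omega_{1}$. Then $T$ either factors through $S_{\gamma}$ or fixes
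$P_{\gamma}$. Likewise, $T$ either factors through $P_{\gamma}$ or fixes
$S_{\gamma}$.
\end{theorem}

See Theorem \ref{thm_Dichotomy}. Together with A. Pe\l czy\'nski's decomposition
method \cite{Pelczynski}, this recognizes $S_{\alpha}$ and $P_{\alpha}$ among
the complemented subspaces. The method does not apply to
$S_{\alpha}\oplus P_{\alpha}$, which is isomorphic neither to its countable
direct sum nor to its countable power. What remains is an obstruction in the
algebraic $K$-theory of its ring of operators.

\begin{theorem}
For $1\leq\alpha<\omega_{1}$ and all $i\leq0$ we have
$K_{i}(\End(S_{\alpha}\oplus P_{\alpha}))=0$.
\end{theorem}

See Theorem \ref{thm_KVanishing}. Only $i=0$ is needed in the end, but each step
of the induction on $\alpha$ lowers $i$ by one.\medskip

The space $\varphi\oplus\omega$ is the space of Laurent series $\F((t))$. Its
two ideals of operators factoring through $\omega$, resp. $\varphi$, are the
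ones behind J. Tate's construction of residues \cite{Tate}. A. Beilinson
introduced iterated versions \cite{Beilinson}. O. Braunling, M. Groechenig and
J. Wolfson \cite{BGW} developed these for $n$-Tate objects and described
countable $n$-Tate objects as projective modules over an endomorphism ring. We
use this kind of ideal, and this passage to projective modules, in
\S \ref{sect_KTheory}. The shift in $K$-theory is familiar from J. Wagoner's
delooping \cite{Wagoner} and, for Tate objects, from the work of V. Drinfeld
\cite{Drinfeld} and S. Saito \cite{Saito}.

There are related results for a single sum or product of Banach spaces. P.
Doma\'nski and A. Orty\'nski \cite{DO} described the complemented subspaces of
powers of $\ell_{p}$ and $c_{0}$. M. Ostrovskii \cite{Ostrovskii} found a
complemented subspace of a countable product of Banach spaces which is not such
a product. On the combinatorial side, the families $\cI$ of countable degree are
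the Fr\'echet ideals classified by F. Guevara and C. Uzc\'ategui \cite{GU}. The
space in Theorem \ref{intro_General} is not metrizable, so that theorem makes no
claim about nuclear Fr\'echet spaces.

\section{\label{sect_ConvFree}Convergence-free spaces}

An \emph{operator} is a continuous linear map, and $\End(X)$ is the ring of
operators on $X$. We write $E\prec X$ if $E$ is isomorphic to a complemented
subspace of $X$. Equivalently, $\id_{E}$ factors through $X$. Countable direct
sums and powers are written $X^{(\N)}$ and $X^{\N}$. For background on sequence
spaces see \cite[\S 30]{KBook}; we prove the few facts which we need.

A family $\cI=\cI^{\perp\perp}$ contains the finite sets and is closed under
subsets and finite unions. Let $\delta_{m}$, $m\in D$, be the unit vectors. The
\emph{matrix} of an operator $T$ is $T(x,m):=(T\delta_{m})(x)$.

\begin{lemma}
\label{Lemma_Basic}Let $\lambda=\lambda(\cI)$ be a convergence-free space.

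\begin{enumerate}
\item The union of the supports of the elements of a bounded subset of $\lambda$
belongs to $\cI$.

\item The unit vectors are a Schauder basis of $\lambda$. The strong dual
$\lambda^{\prime}$ is the convergence-free space $\lambda(\cI^{\perp})$.

\item Suppose a matrix $(T(x,m))_{x,m\in D}$ has only finitely many non-zero
entries in $B\times A$ whenever $A\in\cI$ and $B\in\cI^{\perp}$. Then it is the
matrix of an operator on $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, since $\cI=\cI^{\perp\perp}$, the union contains an infinite set
$\{c_{1},c_{2},\ldots\}\in\cI^{\perp}$. Choose $f_{n}$ in the bounded set with
$f_{n}(c_{n})\neq0$. Let $y(c_{n}):=n/|f_{n}(c_{n})|$ and $y:=0$ elsewhere. Then
$\|f_{n}\|_{y}\geq n$, a contradiction.

(2) The sum defining $\|f\|_{y}$ is finite, so the finite sections of $f$
converge to $f$. A functional $w$ with $|w|\leq\|\cdot\|_{y}$ satisfies
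$|w(\delta_{m})|\leq|y(m)|$. Hence the dual is $\lambda(\cI^{\perp})$ as a
vector space. By (1), each bounded set is contained in one of the bounded sets
$\{f:|f|\leq|g|\}$ with $g\in\lambda$. The supremum of $|w|$ on this set is
$\|w\|_{g}$, which identifies the strong topology.

(3) For $A\in\cI$ the set of all $x$ with $T(x,m)\neq0$ for some $m\in A$ lies
in $\cI^{\perp\perp}=\cI$. For $B\in\cI^{\perp}$ the set of all $m$ with
$T(x,m)\neq0$ for some $x\in B$ lies in $\cI^{\perp}$. Hence
$(Tf)(x):=\sum_{m}T(x,m)f(m)$ is a finite sum, and $Tf\in\lambda$. In the same
way, for $y\in\lambda(\cI^{\perp})$ the formula
$z(m):=\sum_{x}|y(x)T(x,m)|$ defines $z\in\lambda(\cI^{\perp})$. We have
$\|Tf\|_{y}\leq\|f\|_{z}$.
\end{proof}

By (2), an operator is determined by its matrix, and composition is matrix
multiplication, with finite sums. Moreover, transposition is a duality on the
category of convergence-free spaces.

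Given spaces $\lambda(\cI_{n})$ on disjoint sets $D_{n}$, their topological
product is the convergence-free space of all sets $A$ with
$A\cap D_{n}\in\cI_{n}$ for every $n$. Their locally convex direct sum is
obtained by also requiring that $A\cap D_{n}=\varnothing$ for almost all $n$.
The operation $\perp$, and thus duality, interchanges the two constructions. We
allow finite and empty families. For $X=\prod_{n}X_{n}$ we write
$X_{>N}:=\prod_{n>N}X_{n}$.

The next fact is the locally convex counterpart of Chase's lemma \cite{Chase}.

\begin{lemma}
\label{Lemma_Chase}Let $X_{n}$ and $Y_{n}$ be convergence-free, and let
$T:X=\prod_{n}X_{n}\rightarrow\bigoplus_{n}Y_{n}$ be an operator. Then
$T(X_{>N})\subseteq\bigoplus_{n\leq N}Y_{n}$ for some $N$.
\end{lemma}

\begin{proof}
If not, pick $f_{N}\in X_{>N}$ with $Tf_{N}\notin\bigoplus_{n\leq N}Y_{n}$. The
$f_{N}$ tend to zero, so the $Tf_{N}$ form a bounded set. This contradicts Lemma
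\ref{Lemma_Basic} (1).
\end{proof}

\section{\label{sect_NormalForms}The normal forms}

From now until the end of \S \ref{sect_Countable}, all ordinals are countable.
For each $\alpha\geq1$ fix a sequence $(\alpha_{n})_{n\geq1}$ of ordinals below
$\alpha$ in which every $\beta<\alpha$ occurs infinitely often. Then
\[
S_{\alpha}=\bigoplus_{n}P_{\alpha_{n}}\text{,}\qquad
P_{\alpha}=\prod_{n}S_{\alpha_{n}}\text{.}
\]
By induction, $S_{\alpha}$ and $P_{\alpha}$ are dual to each other. For all
$\alpha\geq0$ put $M_{\alpha}:=S_{\alpha}\oplus P_{\alpha}$. An isomorphism of
convergence-free spaces which comes from a bijection of the index sets will be
called a \emph{permutation}.

\begin{lemma}
\label{Lemma_Absorb}Let $\alpha\geq1$ and let $Z$ be $S_{\alpha}$ or
$P_{\alpha}$.

\begin{enumerate}
\item We have $S_{\alpha}^{(\N)}\cong S_{\alpha}$,
$P_{\alpha}^{\N}\cong P_{\alpha}$ and $Z\oplus Z\cong Z$. Omitting finitely many
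of the defining summands, resp. factors, of $Z$ leaves a space isomorphic to
$Z$.

\item $M_{\beta}\prec Z$ for all $\beta<\alpha$.

\item If $E\prec Z$, then $E\oplus Z\cong Z$. If moreover $Z\prec E$, then
$E\cong Z$.
\end{enumerate}

The same holds with permutations in place of isomorphisms and sectional
subspaces in place of complemented ones.
\end{lemma}

\begin{proof}
(1) Rearrange the summands, resp. factors. (2) Each of $S_{\beta}$ and
$P_{\beta}$ is a subsum of $S_{\alpha}$ and a subproduct of $P_{\alpha}$. Now
use $Z\oplus Z\cong Z$. (3) This is Pe\l czy\'nski's argument. If
$Z=S_{\alpha}\cong E\oplus F$, then
$Z\cong E^{(\N)}\oplus F^{(\N)}\cong E\oplus Z$. For $Z=P_{\alpha}$ use powers.
If also $E\cong Z\oplus G$, then $E\cong Z\oplus Z\oplus G\cong Z\oplus E\cong
Z$. If the given isomorphisms are permutations, so are all those constructed
here.
\end{proof}

In particular $M_{\beta}\prec M_{\alpha}$ for $\beta\leq\alpha$, and
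$M_{\alpha}^{k}\cong M_{\alpha}$ for $\alpha\geq1$ and finite $k\geq1$.

\begin{lemma}
\label{Lemma_PtoS}For $\alpha\geq1$, every operator
$P_{\alpha}\rightarrow S_{\alpha}$ factors through a finite power of some
$M_{\beta}$ with $\beta<\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lemma_Chase} it is the sum of an operator which factors through
$\prod_{n\leq N}S_{\alpha_{n}}$ and one which factors through
$\bigoplus_{n\leq N}P_{\alpha_{n}}$. Take $\beta:=\max_{n\leq N}\alpha_{n}$.
\end{proof}

We include a proof of K\"othe's classification, since it is short at this point.

\begin{proposition}
[K\"othe \cite{K35}; see also \cite{GU}]\label{Prop_NormalForms}\mbox{}

\begin{enumerate}
\item Up to a permutation, each space of countable degree is one of $\F^{n}$
with $n\geq0$, or $S_{\alpha}$, $P_{\alpha}$, $M_{\alpha}$ with $\alpha\geq1$.

\item For $\alpha\geq1$ we have $P_{\alpha}\not\prec S_{\alpha}$ and
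$S_{\alpha}\not\prec P_{\alpha}$.

\item No two of the spaces listed in (1) are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By duality it suffices to show that the list is closed under countable
direct sums. Such a sum has the form $X=\bigoplus_{j}P_{\gamma_{j}}$. If there
are finitely many summands, then $X$ is finite-dimensional or, by Lemma
\ref{Lemma_Absorb}, a permutation of $P_{\gamma}$ with $\gamma=\max\gamma_{j}$.

Otherwise let $\alpha\geq1$ be minimal such that $\gamma_{j}<\alpha$ for almost
all $j$. For each $\beta<\alpha$ there are infinitely many $j$ with
$\beta\leq\gamma_{j}<\alpha$. So each of
$\bigoplus_{\gamma_{j}<\alpha}P_{\gamma_{j}}$ and $S_{\alpha}$ is a permutation
of a sectional subspace of the other, and Lemma \ref{Lemma_Absorb} (3)
identifies them. The finitely many remaining summands add up to $0$ or to some
$P_{\gamma}$ with $\gamma\geq\alpha$. Hence $X$ is $S_{\alpha}$, or
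$M_{\alpha}$, or $P_{\gamma}$ with $\gamma>\alpha$.

(2) The two claims are equivalent by duality. Let $\alpha\geq1$ be minimal with
$P_{\alpha}\prec S_{\alpha}$. By Lemma \ref{Lemma_PtoS} we have
$P_{\alpha}\prec M_{\beta}^{k}$ for some $\beta<\alpha$. Here $\beta\geq1$
because $P_{\alpha}$ has infinite dimension. Thus
$S_{\beta}^{\N}\prec P_{\alpha}\prec M_{\beta}$, and the identity of
$S_{\beta}^{\N}$ is a sum $B_{1}A_{1}+B_{2}A_{2}$, where $A_{1}$ maps to
$S_{\beta}$ and $A_{2}$ to $P_{\beta}$. By Lemma \ref{Lemma_Chase}, $A_{1}$ maps
a sufficiently late factor $S_{\beta}$ into a finite sum of spaces
$P_{\beta_{n}}$, and such a sum is $\prec P_{\beta}$. So the identity of this
factor factors through $P_{\beta}\oplus P_{\beta}\cong P_{\beta}$. This
contradicts the minimality of $\alpha$.

(3) By (2), the spaces $S_{\alpha}$, $P_{\alpha}$, $M_{\alpha}$ are told apart
by whether they are $\prec S_{\alpha}$ and whether they are $\prec P_{\alpha}$.
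None of them satisfies both relations, whereas all the earlier spaces of the
list do.
\end{proof}

\section{\label{sect_Dichotomy}A dichotomy for operators}

We first show that an operator on $P_{\gamma}$ fixes the whole space as soon as
its diagonal blocks are identities. No assumption on the other blocks is needed.

\begin{lemma}
\label{Lemma_Diagonal}Let $\gamma\geq1$ and write $P_{\gamma}=\prod_{k}Z_{k}$
with $Z_{k}=S_{\gamma_{k}}$ and projections $\pi_{k}$. If
$U\in\End(P_{\gamma})$ satisfies $\pi_{k}U|_{Z_{k}}=\id$ for all $k$, then $U$
fixes $P_{\gamma}$.
\end{lemma}

\begin{proof}
We claim that for each $k$ there are $N_{k}\geq k$ and
$\iota_{k},\rho_{k}\in\End(Z_{k})$ such that $\rho_{k}\iota_{k}=\id$ and
$\rho_{k}\pi_{k}U$ vanishes on $\prod_{n>N_{k}}Z_{n}$. If $\gamma_{k}=0$, then
$\pi_{k}U$ is a continuous functional on a product, so we may take
$\iota_{k}=\rho_{k}=\id$. If $\gamma_{k}\geq1$, then by Lemma \ref{Lemma_Chase}
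the operator $\pi_{k}U$ maps some tail of the product into a finite subsum of
$Z_{k}$. The complementary subsum is isomorphic to $Z_{k}$, and its inclusion
and projection give $\iota_{k}$ and $\rho_{k}$.

Choose $k_{1}<k_{2}<\cdots$ with $k_{i+1}>N_{k_{i}}$ and
$\gamma_{k_{i}}=\gamma_{i}$. Define $A,B\in\End(P_{\gamma})$ as follows. The
vector $Az$ has the entry $\iota_{k_{i}}z_{i}$ in position $k_{i}$ and zero
elsewhere, and $(Bz)_{i}:=\rho_{k_{i}}z_{k_{i}}$. Then
\[
(BUAz)_{i}=z_{i}+\sum_{j<i}V_{ij}z_{j}
\]
for certain operators $V_{ij}$. This triangular system can be solved
recursively, and the $i$-th coordinate of the solution depends continuously on
the first $i$ coordinates of the data. Hence $BUA$ is an automorphism of
$P_{\gamma}$.
\end{proof}

\begin{theorem}
\label{thm_Dichotomy}Let $T:X\rightarrow Y$ be an operator between spaces of
countable degree. For every $\gamma\geq0$ the following hold:

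\begin{enumerate}
\item[(a$_{\gamma}$)] $T$ factors through $S_{\gamma}$ or fixes $P_{\gamma}$;

\item[(b$_{\gamma}$)] $T$ factors through $P_{\gamma}$ or fixes $S_{\gamma}$.
\end{enumerate}

For $\gamma\geq1$ the two alternatives in each statement exclude each other.
\end{theorem}

\begin{proof}
The last sentence follows from Prop. \ref{Prop_NormalForms} (2). As assertions
about all $T$, the statements (a$_{\gamma}$) and (b$_{\gamma}$) are equivalent
by transposition. They hold for $\gamma=0$ since a non-zero operator fixes $\F$.
So let $\gamma\geq1$ and assume (b$_{\beta}$) for all $\beta<\gamma$.

Let $\mathcal{X}$ be the class of those spaces $X$ of countable degree for which
(a$_{\gamma}$) holds for all $Y$ and $T$. It contains $\F$, because
$\F\prec S_{\gamma}$. It remains to see that $\mathcal{X}$ is closed under
countable sums and products. Let $X_{n}\in\mathcal{X}$, and suppose in both
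cases that $T$ does not fix $P_{\gamma}$. Then no restriction of $T$ does.

\textit{(Sums)} Let $X=\bigoplus_{n}X_{n}$. Each $T|_{X_{n}}$ factors through
$S_{\gamma}$. Hence $T$ factors through $S_{\gamma}^{(\N)}\cong S_{\gamma}$.

\textit{(Products)} Let $X=\prod_{n\geq1}X_{n}$. Suppose first that for every
$k$ the restriction of $T$ to $X_{>k}$ fixes $S_{\gamma_{k}}$. Choose
\[
A_{k}:S_{\gamma_{k}}\longrightarrow X_{>k}\text{,}\qquad
B_{k}:Y\longrightarrow S_{\gamma_{k}}\qquad\text{with}\qquad
B_{k}TA_{k}=\id\text{.}
\]
The formula $Az:=\sum_{k}A_{k}z_{k}$ defines an operator
$P_{\gamma}\rightarrow X$, since only the terms with $k<n$ contribute to the
$n$-th coordinate. The $B_{k}$ define an operator $B:Y\rightarrow P_{\gamma}$.
Lemma \ref{Lemma_Diagonal} applies to $BTA$, so $T$ fixes $P_{\gamma}$, contrary
to our assumption.

Thus for some $k$ the restriction to $X_{>k}$ does not fix $S_{\gamma_{k}}$. By
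(b$_{\gamma_{k}}$) it factors through $P_{\gamma_{k}}\prec S_{\gamma}$. The
restriction to $X_{1}\oplus\cdots\oplus X_{k}$ factors through $S_{\gamma}$ by
the case of sums. So $T$ factors through
$S_{\gamma}\oplus S_{\gamma}\cong S_{\gamma}$.
\end{proof}

Applying the theorem to a projection, we obtain a statement of the same shape as
Wadge's lemma in descriptive set theory.

\begin{corollary}
\label{cor_Compare}Let $E$ be a complemented subspace of a space of countable
degree, and let $\gamma\geq0$. Then $E\prec S_{\gamma}$ or $P_{\gamma}\prec E$.
Likewise, $E\prec P_{\gamma}$ or $S_{\gamma}\prec E$.
\end{corollary}

\begin{proof}
A projection with range $E$ factors through $Z$ if and only if $E\prec Z$. It
fixes $Z$ if and only if $Z\prec E$.
\end{proof}

\begin{remark}
For $\alpha\geq1$ the theorem also shows that $\End(S_{\alpha})$ has a largest
proper two-sided ideal, namely the operators factoring through $P_{\alpha}$.
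Indeed, this ideal is proper, and any operator outside it generates the unit
ideal. The same holds with $S$ and $P$ interchanged.
\end{remark}

\section{\label{sect_KTheory}Relation to negative $K$-theory}

The aim of this section is to prove the first half of Lemma \ref{Lemma_Absorb}
(3) for $Z=M_{\alpha}$. All $K$-groups are algebraic $K$-groups of discrete
rings. For a ring $J$ which need not have a unit, $K_{i}(J)$ is the kernel of
$K_{i}(\Z\oplus J)\rightarrow K_{i}(\Z)$, where $\Z\oplus J$ is the
unitalization. We use the following results of H. Bass, see
\cite[Ch. XII]{Bass} or \cite[\S 3.3]{Rosenberg}. Here $i\leq0$.

\begin{enumerate}
\item[(K1)] $K_{i-1}(R)$ is the cokernel of
$K_{i}(R[t])\oplus K_{i}(R[t^{-1}])\rightarrow K_{i}(R[t,t^{-1}])$. In
particular, $K_{-n}(R)$ is naturally a quotient of $K_{0}(R[\Z^{n}])$, and
$K_{i}$ commutes with increasing unions of rings.

\item[(K2)] A two-sided ideal $J\subseteq R$ gives exact sequences
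\[
K_{i}(J)\longrightarrow K_{i}(R)\longrightarrow K_{i}(R/J)\longrightarrow
K_{i-1}(J)\text{.}
\]

\item[(K3)] A full matrix ring over a field has $K_{i}=0$ for $i<0$.
\end{enumerate}

For a locally convex space $X$, the functor $\Hom(X,-)$ is an equivalence from
the category of complemented subspaces of finite powers of $X$ to the category
of finitely generated projective right $\End(X)$-modules. Indeed, both sides are
described by idempotent matrices over $\End(X)$; compare \cite[\S 7]{BGW}.

The next two lemmata are standard in $K$-theory.

\begin{lemma}
\label{Lemma_Corner}Let $e$ be an idempotent in a unital ring $R$, and
$J:=ReR$. Then $K_{i}(eRe)\rightarrow K_{i}(J)$ is surjective for all $i\leq0$.
\end{lemma}

\begin{proof}
By (K1), replacing $R$ by $R[\Z^{n}]$, we may assume $i=0$. Let
$\Lambda:=\Z\oplus J$. Then $J=\Lambda e\Lambda$ and $e\Lambda e=eRe$. Thus a
finitely generated right $\Lambda$-module $C$ with $C=CJ$ is generated by
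finitely many elements of $Ce$, i.e. it is a quotient of a finite power of
$e\Lambda$.

An element of $K_{0}(J)$ has the form $[Q]-[\Lambda^{n}]$, with $Q$ finitely
generated projective and $Q/QJ\cong\Z^{n}$. Choose $\Lambda^{n}\rightarrow Q$
inducing an isomorphism modulo $J$. Applying the above to its cokernel, we
extend it to a surjection $\Lambda^{n}\oplus(e\Lambda)^{m}\rightarrow Q$. This
surjection splits and is still an isomorphism modulo $J$. So its kernel $N$ is
finitely generated projective with $N=NJ$, hence a direct summand of a finite
power of $e\Lambda$. This means that $N$ is given by an idempotent matrix over
$eRe$. Therefore $[Q]-[\Lambda^{n}]=m[e\Lambda]-[N]$ comes from $K_{0}(eRe)$.
\end{proof}

\begin{lemma}
[Eilenberg swindle]\label{Lemma_Swindle}For $\alpha\geq1$ and $i\leq0$ the
groups $K_{i}(\End(S_{\alpha}))$ and $K_{i}(\End(P_{\alpha}))$ vanish.
\end{lemma}

\begin{proof}
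Let $R:=\End(S_{\alpha})$. By Lemma \ref{Lemma_Absorb} (1), $\Phi(E):=E^{(\N)}$
is an additive endofunctor of the category of spaces $E\prec S_{\alpha}$, and
there is a natural isomorphism $\Phi\cong\id\oplus\Phi$. Hence
$N:=\Hom(S_{\alpha},\Phi(S_{\alpha}))$ is an $R$-bimodule which is finitely
generated projective as a right module, and $N\cong R\oplus N$ as bimodules. The
$R[\Z^{n}]$-bimodule $N[\Z^{n}]$ has the same properties. Tensoring with it
gives an endomorphism $\nu$ of $K_{0}(R[\Z^{n}])$ with $\nu=\id+\nu$. So this
group is zero, and (K1) gives the claim. For $P_{\alpha}$ use
$\Phi(E):=E^{\N}$.
\end{proof}

\begin{theorem}
\label{thm_KVanishing}For $\alpha\geq1$ and $i\leq0$ we have
$K_{i}(\End(M_{\alpha}))=0$.
\end{theorem}

\begin{proof}
We use induction on $\alpha$. Together with (K3) for $\beta=0$, the induction
hypothesis gives
\begin{equation}
K_{j}(\End(M_{\beta}))=0\qquad\text{for all }\beta<\alpha\text{ and }
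j<0\text{.}\label{eq_Induction}
\end{equation}

\textit{(Step 1)} Put $R:=\End(M_{\alpha})$, and let $e\in R$ be the projection
onto $S_{\alpha}$ along $P_{\alpha}$. As
$S_{\alpha}\oplus S_{\alpha}\cong S_{\alpha}$, the ideal $I:=ReR$ consists of
the operators which factor through $S_{\alpha}$. By Lemmata \ref{Lemma_Corner}
and \ref{Lemma_Swindle} we have $K_{i}(I)=0$. So
$K_{i}(R)\rightarrow K_{i}(R/I)$ is injective by (K2).

\textit{(Step 2)} The corner $Q:=(1-e)R(1-e)=\End(P_{\alpha})$ maps onto $R/I$.
The kernel $J$ consists of the operators on $P_{\alpha}$ which factor through
$S_{\alpha}$. Since $K_{i}(Q)=0$ by Lemma \ref{Lemma_Swindle}, the boundary map
\[
K_{i}(R/I)\cong K_{i}(Q/J)\longrightarrow K_{i-1}(J)
\]
is injective as well.

\textit{(Step 3)} For $\beta<\alpha$ let $J_{\beta}\subseteq Q$ be the ideal of
operators which factor through a finite power of $M_{\beta}$. These ideals
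increase with $\beta$. They lie in $J$ by Lemma \ref{Lemma_Absorb}, and their
union is $J$ by Lemma \ref{Lemma_PtoS}. Choose a projection $e_{\beta}\in Q$
with range isomorphic to $M_{\beta}$. Then $J_{\beta}=Qe_{\beta}Q$ and
$e_{\beta}Qe_{\beta}\cong\End(M_{\beta})$. By Lemma \ref{Lemma_Corner} and
Equation \ref{eq_Induction} we get $K_{i-1}(J_{\beta})=0$ for all
$\beta<\alpha$. Hence $K_{i-1}(J)=0$ by (K1), and the first two steps give
$K_{i}(R)=0$.
\end{proof}

\begin{corollary}
\label{cor_AbsorbMixed}If $\alpha\geq1$ and $E\prec M_{\alpha}$, then
$E\oplus M_{\alpha}\cong M_{\alpha}$.
\end{corollary}

\begin{proof}
The projective module $\Hom(M_{\alpha},E)$ has class zero in
$K_{0}(\End(M_{\alpha}))$. Hence $E\oplus M_{\alpha}^{k}\cong M_{\alpha}^{k}$
for some $k\geq1$, and $M_{\alpha}^{k}\cong M_{\alpha}$.
\end{proof}

\begin{remark}
For finite $\alpha=n$ the induction traces $K_{0}(\End(M_{n}))$ back to
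$K_{-n}(\F)$. Over more general coefficient rings such obstructions do occur.
For Tate modules over a ring $R$, the analogue of the case $n=1$, Drinfeld shows
that $K_{0}$ is $K_{-1}(R)$ \cite[\S 3.3]{Drinfeld}.
\end{remark}

\section{\label{sect_Countable}The countable degree case}

We can now prove Theorem \ref{intro_Countable}.

\begin{theorem}
\label{thm_Countable}Let $X$ be a space of countable degree, and let
$e\in\End(X)$ be a projection with range $E$.

\begin{enumerate}
\item $E$ is finite-dimensional or isomorphic to exactly one of $S_{\alpha}$,
$P_{\alpha}$, $M_{\alpha}$ with $\alpha\geq1$.

\item There is an automorphism $U$ of $X$ such that $UeU^{-1}$ is a coordinate
projection.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Uniqueness is Prop. \ref{Prop_NormalForms} (3). Suppose $E$ has infinite
dimension. By Prop. \ref{Prop_NormalForms} (1) there is a least $\alpha\geq1$
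with $E\prec M_{\alpha}$. We cannot have both $E\prec S_{\alpha}$ and
$E\prec P_{\alpha}$. For then $\id_{E}$ would be a composite
\[
E\longrightarrow P_{\alpha}\longrightarrow E\longrightarrow S_{\alpha}
\longrightarrow E\text{,}
\]
and Lemma \ref{Lemma_PtoS} would give $E\prec M_{\beta}^{k}$ with
$\beta<\alpha$. This is impossible for $\beta=0$ by dimension, and for
$\beta\geq1$ by minimality.

If $E\prec S_{\alpha}$, it follows that $E\not\prec P_{\alpha}$. So
$S_{\alpha}\prec E$ by Corollary \ref{cor_Compare}, and $E\cong S_{\alpha}$ by
Lemma \ref{Lemma_Absorb} (3). In the same way, $E\prec P_{\alpha}$ implies
$E\cong P_{\alpha}$.

Suppose that neither relation holds. By Corollary \ref{cor_Compare} we can write
$E\cong S_{\alpha}\oplus E_{1}$. Here $E_{1}\not\prec S_{\alpha}$, since
otherwise $E\prec S_{\alpha}$. Applying the corollary again, we get
$E_{1}\cong P_{\alpha}\oplus E_{2}$. Now $E_{2}\prec M_{\alpha}$, so
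$E\cong M_{\alpha}\oplus E_{2}\cong M_{\alpha}$ by Corollary
\ref{cor_AbsorbMixed}.

(2) By (1), the range and the kernel of $e$ are isomorphic to spaces $X_{1}$ and
$X_{2}$ of countable degree. This gives an isomorphism
$X\rightarrow X_{1}\oplus X_{2}$ which turns $e$ into a coordinate projection.
By Prop. \ref{Prop_NormalForms}, the isomorphic spaces $X$ and
$X_{1}\oplus X_{2}$ have the same normal form, so there is also a permutation
$X_{1}\oplus X_{2}\rightarrow X$. Let $U$ be the composite of the two.
\end{proof}

\begin{example}
The infinite-dimensional complemented subspaces of $S_{3}=\varphi\omega\varphi$
are, up to isomorphism,
\[
\varphi\text{,}\quad\omega\text{,}\quad\varphi\oplus\omega\text{,}\quad
\varphi\omega\text{,}\quad\omega\varphi\text{,}\quad
\varphi\omega\oplus\omega\varphi\text{,}\quad\varphi\omega\varphi\text{.}
\]
In general, for finite $n\geq1$, the spaces $S_{n}$ and $P_{n}$ have $3n-2$ such
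isomorphism types, and $M_{n}$ has $3n$.
\end{example}

\section{\label{sect_Triangular}A strictly triangular projection}

We turn to Theorem \ref{intro_General}. From now on $D$ is the set of dyadic
rationals in $(0,1)$. If $m\in D$ has denominator $2^{k}$ in lowest terms, put
\[
h(m):=2^{-k}\text{,}\qquad l(m):=m-h(m)\text{,}\qquad r(m):=m+h(m)\text{.}
\]
For $m\in D$ we have
\begin{equation}
l^{-1}(m)=\{m+2^{-j}h(m)\mid j\geq1\}\text{,}\qquad
r^{-1}(m)=\{m-2^{-j}h(m)\mid j\geq1\}\text{.}\label{eq_Fibres}
\end{equation}

A \emph{germ} is a symbol $t^{+}$ or $t^{-}$ with $t\in[0,1]$. For
$A\subseteq D$ define a set of germs $\Gamma(A)$ as follows: it contains $t^{+}$
if $A$ accumulates at $t$ from the right, and $t^{-}$ if $A$ accumulates at $t$
from the left. Then $\Gamma(A)$ is empty if and only if $A$ is finite. For a set
of germs $\Omega$ put
\[
\cI_{\Omega}:=\{A\subseteq D\mid\Gamma(A)\subseteq\Omega\}\text{,}\qquad
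\lambda_{\Omega}:=\lambda(\cI_{\Omega})\text{.}
\]

\begin{lemma}
\label{Lemma_Perp}We have
$\cI_{\Omega}^{\perp}=\{B\subseteq D\mid\Gamma(B)\cap\Omega=\varnothing\}$. In
particular, $\lambda_{\Omega}$ is a convergence-free space.
\end{lemma}

\begin{proof}
If $\Gamma(B)$ misses $\Omega$ and $A\in\cI_{\Omega}$, then
$\Gamma(A\cap B)=\varnothing$, so $A\cap B$ is finite. If $\Gamma(B)$ meets
$\Omega$, then $B$ contains a strictly monotone sequence which belongs to
$\cI_{\Omega}$. Applying the formula to the complement of $\Omega$ as well, we
get $\cI_{\Omega}^{\perp\perp}=\cI_{\Omega}$.
\end{proof}

\begin{definition}
Given $\Omega$, call a point $t\in[0,1]$

\begin{enumerate}
\item \emph{full} if $t^{+},t^{-}\in\Omega$;

\item \emph{empty} if $t^{+},t^{-}\notin\Omega$;

\item \emph{split} if $t^{+}\in\Omega$ and $t^{-}\notin\Omega$.
\end{enumerate}

Call $\Omega$ \emph{admissible} if every point has one of these three types and
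all points of $D$ are split.
\end{definition}

\begin{lemma}
\label{Lemma_ab}If $\Omega$ is admissible, there are operators $a,b$ on
$\lambda_{\Omega}$ with
\[
a\delta_{m}=\sum_{j\geq1}\delta_{m+2^{-j}h(m)}\text{,}\qquad
b\delta_{m}=\delta_{r(m)}\text{,}
\]
where $\delta_{1}:=0$. They satisfy $(1-b)(1-a)=1$.
\end{lemma}

\begin{proof}
Call a pair $(m,x)\in D\times D$ an \emph{edge} if $m=l(x)$ or $x=r(m)$. The
prescribed entries $a(x,m)$ and $b(x,m)$ vanish unless $(m,x)$ is an edge. By
Lemma \ref{Lemma_Basic} (3), it suffices to show that for $A\in\cI_{\Omega}$ and
$B\in\cI_{\Omega}^{\perp}$ only finitely many edges have $m\in A$ and $x\in B$.

Suppose $(m_{k},x_{k})$ is an infinite sequence of distinct such edges. An edge
consists of two consecutive multiples $m<x$ of some $2^{-n}$, so
$x_{k}-m_{k}\rightarrow0$. After passing to a subsequence, $(m_{k})$ and
$(x_{k})$ converge to the same point $t$, and each of them is constant or
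strictly monotone. As $m_{k}<x_{k}$, only the following cases are possible.

\begin{itemize}
\item $m_{k}=t\in D$ and $x_{k}\downarrow t$. Then $t^{+}\in\Gamma(B)$, but
$t^{+}\in\Omega$.

\item $x_{k}=t\in D$ and $m_{k}\uparrow t$. Then $t^{-}\in\Gamma(A)$, but
$t^{-}\notin\Omega$.

\item Both sequences increase, or both decrease. Then $\Gamma(A)$ meets
$\Gamma(B)$.

\item $m_{k}\uparrow t$ and $x_{k}\downarrow t$. Then $t^{-}\in\Omega$ and
$t^{+}\notin\Omega$, so $t$ has none of the three types.
\end{itemize}

In view of Lemma \ref{Lemma_Perp}, each case is a contradiction. So $a$ and $b$
exist. Finally, $r(m+2^{-j}h(m))=m+2^{1-j}h(m)$ for $j\geq1$, and therefore
\[
ba\delta_{m}=\sum_{j\geq0}\delta_{m+2^{-j}h(m)}=b\delta_{m}+a\delta_{m}\text{.}
\]
Thus $ba=a+b$, which is the asserted identity.
\end{proof}

\begin{proposition}
\label{Prop_Projection}Let $\Omega$ be admissible. Then $e:=a+b-ab$ is a
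projection of $\lambda_{\Omega}$ onto
\begin{equation}
E_{\Omega}:=\Big\{f\in\lambda_{\Omega}\;\Big|\;
f(x)=\sum_{j\geq1}f\big(x-2^{-j}h(x)\big)\text{ for all }x\in D\Big\}\text{.}
\label{eq_E}
\end{equation}
Its kernel is isomorphic to $\lambda_{\Omega}$. Moreover, $e(r(m),m)=1$ whenever
$r(m)<1$.
\end{proposition}

\begin{proof}
We have $e=1-(1-a)(1-b)$. As $1-b$ is a left inverse of $1-a$, this is a
projection with range $\ker(1-b)$ and kernel $(1-a)\lambda_{\Omega}\cong
\lambda_{\Omega}$. By Equation \ref{eq_Fibres}, $\ker(1-b)=E_{\Omega}$. For the
last claim, $a\delta_{m}$ is supported strictly to the left of $r(m)$, and
$ab\delta_{m}$ strictly to the right of it.
\end{proof}

\begin{remark}
The entry $e(x,m)$ vanishes unless $m<x$. A non-zero projection of finite rank
cannot have this shape, as one sees from its trace, and we shall exploit this
difference. On Hilbert space, non-zero idempotents with vanishing diagonal occur
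in D. Larson's work on nest algebras \cite{Larson}.
\end{remark}

\section{\label{sect_General}The general case}

It remains to choose $\Omega$. For a relation $R\subseteq D\times D$ and
$A\subseteq D$ put
\[
R[A]:=\{x\in D\mid(m,x)\in R\text{ for some }m\in A\}\text{.}
\]
In this section, an \emph{interval} is a non-empty open subinterval of $(0,1)$.

\begin{definition}
\label{def_Bad}A relation $R\subseteq D\times D$ is \emph{bad} if there is an
interval $I$ for which one of the following holds:

\begin{enumerate}
\item every interval $J\subseteq I$ contains points $x<m$ with $(m,x)\in R$;

\item every interval $J\subseteq I$ contains points $m,x$ such that
$(m,z)\in R$ and $(z,x)\in R$ for some $z\in D\setminus I$.
\end{enumerate}
\end{definition}

This notion does not refer to $\Omega$. We can therefore diagonalize against all
bad relations, as in the classical constructions of rigid sets of reals
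\cite{DM}.

\begin{lemma}
\label{Lemma_Omega}There is an admissible $\Omega$ such that for every bad
relation $R$ some $A\in\cI_{\Omega}$ has $R[A]\notin\cI_{\Omega}$.
\end{lemma}

\begin{proof}
List the bad relations as $R_{\xi}$ with $\xi<\mathfrak{c}:=2^{\aleph_{0}}$. We
assign types to the points of $[0,1]$ by recursion, and never change an
assignment. At the start, all points of $D$ are declared split. Each stage treats
at most two further points, so at each stage fewer than $\mathfrak{c}$ points
have a type. At stage $\xi$ let $R:=R_{\xi}$, with an interval $I$ as in
Definition \ref{def_Bad}.

\textit{(Case 1)} Suppose condition (1) holds. Let $O_{n}$ be the union of all
intervals $(x,m)\subseteq I$ of length less than $1/n$ with $(m,x)\in R$. It is
open and dense in $I$. So $\bigcap_{n}O_{n}$ has cardinality $\mathfrak{c}$, and
contains a point $t$ without a type. Declare $t$ split. There are pairs
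$(m_{n},x_{n})\in R$ with $x_{n}<t<m_{n}$ and $m_{n}-x_{n}\rightarrow0$. The set
$A:=\{m_{n}\}$ has $\Gamma(A)=\{t^{+}\}$, whereas $t^{-}\in\Gamma(R[A])$.

\textit{(Case 2)} Otherwise condition (2) holds. Pick $t\in I$ without a type.
Choose $m_{n},x_{n}\in I\cap(t,t+1/n)$ and $z_{n}\in D\setminus I$ with
$(m_{n},z_{n})\in R$ and $(z_{n},x_{n})\in R$. After passing to a subsequence,
$(z_{n})$ is constant or strictly monotone. Its limit $s$ lies outside $I$, so
$s\neq t$. If $s$ has no type yet, declare it split. For $C:=\{z_{n}\}$, the set
$\Gamma(C)$ is empty or consists of one germ at $s$. So it is now determined
whether $C$ will belong to $\cI_{\Omega}$.

If it will, declare $t$ empty and take $A:=C$. Then $R[A]$ contains all $x_{n}$,
so $t^{+}\in\Gamma(R[A])$. If it will not, declare $t$ full and take
$A:=\{m_{n}\}$. Then $\Gamma(A)=\{t^{+}\}$ and $R[A]\supseteq C$.

In each case the types assigned so far force $A\in\cI_{\Omega}$ and
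$R[A]\notin\cI_{\Omega}$. At the end, declare all remaining points split.
\end{proof}

\begin{theorem}
\label{thm_General}Let $\Omega$ be as in Lemma \ref{Lemma_Omega}. Then
$\lambda_{\Omega}\cong E_{\Omega}\oplus\lambda_{\Omega}$, and no sequence of
finite rank projections in $\End(E_{\Omega})$ converges pointwise to the
identity. In particular, $E_{\Omega}$ has no finite-dimensional Schauder
decomposition, has no Schauder basis, and is not isomorphic to a
convergence-free space.
\end{theorem}

\begin{proof}
The decomposition is Prop. \ref{Prop_Projection}. The partial sum operators of a
Schauder basis or of a finite-dimensional Schauder decomposition would form a
sequence as in the statement, and every convergence-free space has a Schauder
basis. So it suffices to rule out such a sequence.

Suppose one exists. Composing its members with $e$, we get finite rank
projections $p_{i}\in\End(\lambda_{\Omega})$ with ranges in $E_{\Omega}$ such
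that $p_{i}f\rightarrow ef$ for all $f$. Put
\[
R:=\{(m,x)\in D\times D\mid p_{i}(x,m)\neq0\text{ for some }i\}\text{.}
\]

\textit{(Step 1)} We show that $R$ is not bad. Let $A\in\cI_{\Omega}$, so that
$\F^{A}\subseteq\lambda_{\Omega}$. The maps $f\mapsto(p_{i}f)(x)$ are countably
many continuous functionals on the Fr\'echet space $\F^{A}$. By Baire's theorem
there is an $f\in\F^{A}$ outside the kernels of all those which are non-zero.
For this $f$ we have $R[A]=\bigcup_{i}\supp(p_{i}f)$. The sequence $(p_{i}f)$
converges and so is bounded. Hence $R[A]\in\cI_{\Omega}$ by Lemma
\ref{Lemma_Basic} (1). By the choice of $\Omega$, the relation $R$ is not bad.

\textit{(Step 2)} We find an interval on which all $p_{i}$ are strictly
triangular. As condition (1) of Definition \ref{def_Bad} fails, there is an
interval $I_{0}$ containing no points $x<m$ with $(m,x)\in R$. Let
$I=(k2^{-n},(k+1)2^{-n})$ be a dyadic interval contained in $I_{0}$. We claim
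that
\begin{equation}
m,x\in I\text{ and }(m,x)\in R\qquad\Longrightarrow\qquad m<x\text{.}
\label{eq_Triangular}
\end{equation}
Only $m=x$ has to be excluded. Suppose $p_{i}(x,x)\neq0$ with $x\in I$. Since
$p_{i}\delta_{x}\in E_{\Omega}$, Equation \ref{eq_E} yields a point
$y=x-2^{-j}h(x)$ with $p_{i}(y,x)\neq0$. We have $k2^{-n}\leq l(x)<y<x$. Thus
$y\in I_{0}$ and $(x,y)\in R$, contrary to the choice of $I_{0}$.

\textit{(Step 3)} We show that $I$ satisfies condition (2) of Definition
\ref{def_Bad}. Let $J\subseteq I$ be an interval, and let $\chi$ be the
coordinate projection belonging to $D\cap J$. Pick $m_{0}\in D\cap J$ with
$r(m_{0})\in J$. As $e(r(m_{0}),m_{0})=1$, some $p:=p_{i}$ has
$p(r(m_{0}),m_{0})\neq0$. Hence $q:=\chi p\chi$ is a non-zero operator of finite
rank. Write it as a finite sum $q=\sum_{j}w_{j}(\cdot)v_{j}$ with
$v_{j}\in\lambda_{\Omega}$ and $w_{j}\in\lambda_{\Omega}^{\prime}$. Its trace is
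\[
\sum_{j}w_{j}(v_{j})=\sum_{x\in D}\sum_{j}w_{j}(\delta_{x})v_{j}(x)
=\sum_{x\in D\cap J}p(x,x)=0
\]
by Equation \ref{eq_Triangular}; all these sums have finitely many non-zero
terms. The trace of a finite rank projection is its rank, so $q^{2}\neq q$. Thus
there are $m,x\in D\cap J$ with
\[
\sum_{z\in D\cap J}p(x,z)p(z,m)\neq p(x,m)=\sum_{z\in D}p(x,z)p(z,m)\text{.}
\]
So some $z\in D\setminus J$ has $(m,z)\in R$ and $(z,x)\in R$. If $z$ were in
$I$, Equation \ref{eq_Triangular} would give $m<z<x$, and hence $z\in J$.
Therefore $z\notin I$, and condition (2) holds. This makes $R$ bad, in
contradiction to Step 1.
\end{proof}

\begin{openproblem}
If all points are declared split, $\lambda_{\Omega}$ is the space of functions on
$D$ whose support is well-ordered by $\geq$. Up to a permutation, this is the
space of Hahn series with rational exponents. Is each of its complemented
subspaces isomorphic to a convergence-free space?
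\end{openproblem}

\end{document}
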